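\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{lmodern}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Sn}{\mathfrak{S}_n}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\title{Very high genus double Hurwitz numbers without characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Louf and Teyssier found the asymptotics of double Hurwitz numbers of size $n$ and genus $g$ in the regime $\frac{2g}{n}-\ln n\to\infty$. We give a short, self-contained proof of their theorem, with an explicit error term. It uses linear algebra, a union bound and the Cauchy--Schwarz inequality.
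\end{abstract}

\section{Introduction}

The double Hurwitz number $h_g(\mu,\lambda)$ enumerates connected genus $g$ covers of the sphere that have ramification profiles $\mu$ and $\lambda$ above two points and are simply ramified elsewhere. In combinatorial terms, it counts transitive factorizations into transpositions in the symmetric group $\Sn$. Its behavior for fixed $n$ and $g\to\infty$ is well understood, see \cite{DYZ,DHR,ALR}. Louf and Teyssier \cite[Theorem~1.1]{LT} recently showed that the same equivalent remains valid when $n\to\infty$, provided that $\frac{2g}{n}-\ln n\to\infty$.

The purpose of this paper is to give a simpler proof of their theorem. We obtain it in the following quantitative form, whose notation is recalled in Section~\ref{sec:def}.

\begin{theorem}\label{thm:main}
Let $n\geq 2$ and $g\geq 1$ be integers such that $\eps:=3\sqrt n\,e^{-g/n}\leq 1/2$. For all partitions $\mu,\lambda$ of $n$, with $k=2g-2+\ell(\lambda)+\ell(\mu)$,
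\[
\left|\,h_g(\mu,\lambda)-\frac{2\,n!}{z_\mu z_\lambda}\binom n2^{k}\right|\leq 4\eps\cdot\frac{2\,n!}{z_\mu z_\lambda}\binom n2^{k}.
\]
In particular, if $n\to\infty$ and $g=g_n$ satisfies $\frac{2g_n}{n}-\ln n\to\infty$, then $\eps\to0$, so that
\[
h_{g_n}(\mu,\lambda)\sim\frac{2\,n!}{z_\mu z_\lambda}\binom n2^{k}\qquad\text{uniformly in $\mu$ and $\lambda$.}
\]
\end{theorem}

Like \cite{LT}, we view a factorization as a trajectory of the random transposition walk. The proof in \cite{LT} has two parts. The first counts all factorizations, using Frobenius' formula and an estimate on character sums imported from \cite[Theorem~4.1]{Tey}. The second, which is the longer one, bounds the number of disconnected factorizations of a given permutation. It sums over the ways of splitting the points and the transpositions into two groups, which requires further character bounds for short walks and the study of three regimes.

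We make two simplifications. First, we do not count the disconnected factorizations of a given permutation. After $g$ steps the transpositions are already likely to act transitively, and the Cauchy--Schwarz inequality shows that this event is nearly independent of the endpoint of the walk. Second, we prove the required mixing bound directly, with no characters, irreducible representations or tableaux. To bound an eigenvalue of the walk, we look at an eigenvector fixed by as many transpositions as possible. Mixing and connectedness then follow from the same elementary estimate.

Several ideas come from earlier work. Proposition~\ref{prop:mixing} is a version of the $L^2$ bound of Diaconis and Shahshahani \cite{DS}, which Saloff-Coste and Z\'u\~niga \cite{SCZ} made explicit for the lazy walk. Both papers use characters. We keep their plan of expressing the $L^2$ norm as a trace and grouping the eigenvalues by level, and our bounds at each level are slightly coarser forms of theirs. The spaces $V_r$ of Section~\ref{sec:proofmixing} are the usual spaces of functions of degree at most $r$, see for instance \cite{EFF}. Lemma~\ref{lem:eigen} is an elementary form of the classical highest weight argument, and the relation $w=0$ in its proof is a Garnir-type relation, known to physicists as Fock's cyclic symmetry condition \cite[Chapter~7]{Ham}. Proposition~\ref{prop:connected} is the easy half of the Erd\H{o}s--R\'enyi connectivity threshold \cite{ER}. Finally, cutting a walk in two is the standard way to pass from $L^2$ to $L^\infty$ bounds \cite[Proposition~4.15]{LP}. Our observation is that this step can also take care of the transitivity condition.

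\paragraph*{AI use statement}
The proof and the text were produced by an AI model.

\section{Definitions}\label{sec:def}

\subsection{Integer partitions and set partitions}

If an integer partition $\lambda$ of $n$ has $m_i$ parts equal to $i$, we write $\ell(\lambda)=\sum_i m_i$ and $z_\lambda=\prod_i i^{m_i}m_i!$. There are $n!/z_\lambda$ permutations of cycle type $\lambda$, and their sign is $(-1)^{n-\ell(\lambda)}$.

Given a set partition of $[n]=\{1,\dots,n\}$, we call a transposition $(a\;b)$ \emph{internal} if $a$ and $b$ lie in the same block.

\subsection{Hurwitz numbers}

We use the convention of \cite{LT}. Let $k=2g-2+\ell(\lambda)+\ell(\mu)$. Then $h_g(\mu,\lambda)$ counts the solutions in $\Sn$ of
\[
\tau_1\cdots\tau_k=\sigma\phi,
\]
where $\sigma$ and $\phi$ have cycle types $\lambda$ and $\mu$, and the $\tau_i$ are transpositions that generate a transitive subgroup. Note that $k\geq 2g$ and that $\sgn(\sigma\phi)=(-1)^k$ for all $\sigma,\phi$ of these cycle types.

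\subsection{The random walk and its graph}

Let $\tau_1,\tau_2,\dots$ be independent uniform transpositions of $\Sn$. Set
\[
X_t=\tau_1\cdots\tau_t,\qquad p_t(x)=\bbP(X_t=x),\qquad u=\frac{2}{n!}.
\]
The law $p_t$ is supported on the set $C_t$ of permutations of sign $(-1)^t$, which has $1/u$ elements. Let $G_t$ be the graph on $[n]$ whose edges are $\tau_1,\dots,\tau_t$. These transpositions generate a transitive subgroup exactly when $G_t$ is connected. Hence
\begin{equation}\label{eq:hurwitz}
h_g(\mu,\lambda)=\binom n2^k\sum_{\sigma,\phi}\bbP(G_k\text{ is connected},\ X_k=\sigma\phi),
\end{equation}
where the sum runs over the $n!^2/(z_\lambda z_\mu)$ pairs of permutations of cycle types $\lambda$ and $\mu$.

\section{Strategy of proof}

From now on $n$, $g$ and $\eps\leq1/2$ are as in Theorem~\ref{thm:main}. We must show that every probability in \eqref{eq:hurwitz} is within $4\eps u$ of $u$. This will follow from two facts about time $g$, which is at most half of $k$. The first is that the walk is already mixed in $L^2$.

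\begin{proposition}\label{prop:mixing}
For every $t\geq g$,
\[
\sum_{x\in C_t}p_t(x)^2\leq\frac{u}{1-\eps^2},\qquad\text{or equivalently}\qquad\sum_{x\in C_t}\bigl(p_t(x)-u\bigr)^2\leq\frac{u\,\eps^2}{1-\eps^2}.
\]
\end{proposition}

The two forms are equivalent because the two sums differ by $u$. The second fact is that the graph is already likely to be connected. It involves no condition on the endpoint of the walk.

\begin{proposition}\label{prop:connected}
We have $\bbP(G_g\text{ is not connected})\leq2\eps$.
\end{proposition}

Section~\ref{sec:eigen} proves Proposition~\ref{prop:mixing}. Section~\ref{sec:connected} proves Proposition~\ref{prop:connected} and combines the two.

\section{Bounds on eigenvalue sums}\label{sec:eigen}

\subsection{An elementary estimate}

For $1\leq r\leq n-1$, set $c_r=r\max(n-r,\,n/2)$ and $\rho_r=\exp(-2c_r/n^2)$. The sequence $c_r$ is increasing, since it equals $r(n-r)$ for $r\leq n/2$ and $rn/2$ for $r\geq n/2$.

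\begin{lemma}\label{lem:estimate}
Let $1\leq r\leq n-1$.
\begin{enumerate}
\item[\textup{(a)}] If all blocks of a set partition of $[n]$ have size at most $n-r$, then the proportion of transpositions that are internal is at most $\rho_r$.
\item[\textup{(b)}] We have $\binom nr n^r\rho_r^{2g}\leq\eps^{2r}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let a largest block have size $n-s$, so that $s\geq r$. There are $s(n-s)$ transpositions between this block and its complement. Also, each point is separated from at least $s$ others, so at least $sn/2$ transpositions are not internal. Thus at least $c_s\geq c_r$ transpositions are not internal, and $1-c_r/\binom n2\leq\rho_r$.

(b) Let $\omega=\frac{2g}{n}-\ln n$, so that $\eps^2=9e^{-\omega}$ and $\omega>0$. With $\alpha=\min(2r/n,1)$ we have $2c_r/n=r(2-\alpha)$, and therefore
\[
\rho_r^{2g}=e^{-r(2-\alpha)(\ln n+\omega)}\leq\bigl(n^{\alpha-2}e^{-\omega}\bigr)^r.
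\]
As $0\leq\alpha\leq1$, Bernoulli's inequality gives $n^\alpha\leq1+\alpha(n-1)\leq3r$. Using $\binom nr\leq(en/r)^r$, we get
\[
\binom nr n^r\rho_r^{2g}\leq\Bigl(\frac{e\,n^\alpha}{r}\,e^{-\omega}\Bigr)^r\leq\bigl(9e^{-\omega}\bigr)^r=\eps^{2r}.\qedhere
\]
\end{proof}

\subsection{Eigenvectors fixed by many transpositions}

Let $V$ be the Euclidean space with orthonormal basis $\Sn$. The group $\Sn$ acts on $V$ isometrically by left multiplication, and we call a subspace \emph{stable} if this action preserves it. The transition operator of the walk is
\[
Pv=\binom n2^{-1}\sum_{a<b}(a\;b)\,v.
\]
It is symmetric and preserves stable subspaces. It also commutes with the action, because the transpositions form a conjugacy class.

Given $v\in V$, write $a\sim b$ if $a=b$ or $(a\;b)v=v$. Since $(a\;c)=(a\;b)(b\;c)(a\;b)$ for distinct $a,b,c$, this is an equivalence relation on $[n]$. We call its classes the \emph{blocks} of $v$. The transpositions that fix $v$ are exactly the internal transpositions of this set partition.

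\begin{lemma}\label{lem:eigen}
Let $\theta$ be an eigenvalue of $P$ on a stable subspace $W$. Then some nonzero vector of $W$ is fixed by at least $\theta\binom n2$ transpositions.
\end{lemma}

\begin{proof}
The eigenspace $U=\{v\in W: Pv=\theta v\}$ is stable. Choose a nonzero $v\in U$ for which the number $m$ of transpositions fixing $v$ is maximal. Suppose that $A$ and $B$ are distinct blocks of $v$ with $|A|\geq|B|$. Let $b\in B$, and consider
\[
w=v+\sum_{a\in A}(a\;b)\,v\ \in U.
\]
For distinct $a,a'\in A$ we have $(a\;b)(a'\;b)v=(a'\;b)(a\;a')v=(a'\;b)v$. So $(a\;b)$ exchanges the terms $v$ and $(a\;b)v$ of $w$ and fixes the other terms. Hence $A\cup\{b\}$ lies in one block of $w$. A transposition inside $B\setminus\{b\}$, or inside a third block of $v$, also fixes $w$, since it fixes $v$ and commutes with $(a\;b)$ for all $a\in A$. Altogether, $w$ is fixed by at least $m+|A|-(|B|-1)>m$ transpositions. By maximality, $w=0$.

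Summing this relation over $b\in B$ gives $\sum_{a\in A,\,b\in B}(a\;b)v=-|B|\,v$. We now compute $\binom n2Pv$ by adding the contributions of the $m$ internal transpositions and of all unordered pairs $\{A,B\}$ of distinct blocks. This yields
\[
\theta\binom n2=m-\sum_{\{A,B\}}\min(|A|,|B|)\leq m.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop:mixing}}\label{sec:proofmixing}

\begin{proof}[Proof of Proposition~\ref{prop:mixing}]
For $0\leq r\leq n-1$, let $V_r$ be the span of the vectors that have a block of size at least $n-r$. It is stable, because for $x\in\Sn$ the blocks of $xv$ are the images under $x$ of the blocks of $v$. We have $V_0\subseteq\dots\subseteq V_{n-1}=V$, and $V_0$ is the line of constant vectors, on which $P$ is the identity.

Let $A\subseteq[n]$ have size $n-r$. A vector with a block containing $A$ is fixed by the group $\mathfrak S_A$ of permutations of $A$, so its coordinates are constant on each of the $n!/(n-r)!\leq n^r$ cosets $\mathfrak S_Ax$. Summing over $A$ gives
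\[
\dim V_r\leq\binom nr n^r.
\]

The spaces $W_r=V_r\cap V_{r-1}^\perp$ are stable, and $V=V_0\oplus W_1\oplus\dots\oplus W_{n-1}$. A nonzero vector of $W_r$ does not belong to $V_{r-1}$, so all its blocks have size at most $n-r$. By Lemmas~\ref{lem:eigen} and~\ref{lem:estimate}(a), every eigenvalue of $P$ on $W_r$ is therefore at most $\rho_r$.

For $y\in\Sn$ we have $P^ty=\sum_xp_t(x)\,xy$, so $\tr P^{2t}=\sum_y\|P^ty\|^2=n!\sum_xp_t(x)^2$. Moreover, the linear map defined on the basis by $x\mapsto\sgn(x)\,x$ conjugates $P$ to $-P$. The eigenvalues $\theta$ of $P$, counted with multiplicity, are thus symmetric about $0$. For $t\geq g$, Lemma~\ref{lem:estimate}(b) now gives
\[
\frac1u\sum_{x}p_t(x)^2=\frac12\tr P^{2t}=\sum_{\theta>0}\theta^{2t}\leq1+\sum_{r=1}^{n-1}\binom nr n^r\rho_r^{2g}\leq\sum_{r\geq0}\eps^{2r}=\frac1{1-\eps^2}.\qedhere
\]
\end{proof}

\section{Connectedness}\label{sec:connected}

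\subsection{Proof of Proposition~\ref{prop:connected}}

\begin{proof}[Proof of Proposition~\ref{prop:connected}]
If $G_g$ is not connected, there is a set $S\subseteq[n]$ of some size $1\leq r\leq n/2$ such that $\tau_1,\dots,\tau_g$ are all internal for $\{S,[n]\setminus S\}$. For a given $S$ this has probability at most $\rho_r^g$, by Lemma~\ref{lem:estimate}(a). Since $\binom nr\leq n^r$, Lemma~\ref{lem:estimate}(b) implies $\binom nr\rho_r^g\leq\eps^r$. Therefore
\[
\bbP(G_g\text{ is not connected})\leq\sum_{1\leq r\leq n/2}\binom nr\rho_r^g\leq\frac{\eps}{1-\eps}\leq2\eps.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\pi\in C_k$. Let $E$ be any event determined by $\tau_1,\dots,\tau_g$, and set $f(x)=\bbP(E,\,X_g=x)$, so that $0\leq f\leq p_g$. The last $k-g$ transpositions are independent of the first $g$, hence
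\[
\bbP(E,\,X_k=\pi)-u\,\bbP(E)=\sum_{x\in C_g}f(x)\bigl(p_{k-g}(x^{-1}\pi)-u\bigr).
\]
As $x$ runs over $C_g$, the permutation $x^{-1}\pi$ runs over $C_{k-g}$. Since $k-g\geq g$, the Cauchy--Schwarz inequality and Proposition~\ref{prop:mixing} give
\begin{equation}\label{eq:indep}
\bigl|\bbP(E,\,X_k=\pi)-u\,\bbP(E)\bigr|\leq\Bigl(\sum_{x\in C_g}p_g(x)^2\sum_{y\in C_{k-g}}\bigl(p_{k-g}(y)-u\bigr)^2\Bigr)^{1/2}\leq\frac{\eps u}{1-\eps^2}\leq2\eps u.
\end{equation}

We apply \eqref{eq:indep} to two events. The event that $G_g$ is connected implies that $G_k$ is connected, and has probability at least $1-2\eps$ by Proposition~\ref{prop:connected}. This gives the lower bound in
\[
(1-4\eps)\,u\leq\bbP(G_k\text{ is connected},\ X_k=\pi)\leq(1+2\eps)\,u,
\]
and the sure event gives the upper bound. Inserting these bounds into \eqref{eq:hurwitz}, with $\pi=\sigma\phi$ and $u=2/n!$, proves the theorem.
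\end{proof}

\begin{remark}
Double Hurwitz numbers are often defined by requiring only that $\sigma$, $\phi$ and the $\tau_i$ together act transitively. Theorem~\ref{thm:main} also holds with this convention: our lower bound counts only tuples that satisfy it, and our upper bound does not use transitivity.
\end{remark}

\end{document}
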